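\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}

\newcommand{\hO}{\widehat{\mathbf{\Omega}}}
\newcommand{\hL}{\widehat{\mathbf{\Lambda}}}

\begin{document}

\title[The necklace model for the free loop fibration]{A short proof of the necklace model for the free loop fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{55P35, 55U10, 52B05}
\keywords{Simplicial sets, free loop space, necklaces, freehedra}

\begin{abstract}
Rivera and Saneblidze associated to a connected simplicial set $X$ a complex $|\hL X|$ of freehedra and cubes, and showed that it models the free loop fibration of $|X|$. We give a short self-contained proof of their theorem. We cut each closed necklace open at its marked bead, and show that on the space of necklaces with two free ends the two endpoint maps are homotopic. One such homotopy gives the equivalences for both the based and the free loop space, and no families of paths in simplices have to be constructed.
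\end{abstract}

\maketitle

\section{Introduction}

Let $Y=|X|$ be the realization of a connected simplicial set with a base vertex $x_0$, and let $\Lambda Y$ be the space of maps $S^1\to Y$. Evaluation at the base point of $S^1$ is a fibration $\varrho:\Lambda Y\to Y$, with the based loop space $\Omega Y$ as its fiber over $x_0$. A \textit{necklace} in $X$ is a string of simplices, its \textit{beads}, each starting at the vertex where the previous one ends. A \textit{closed necklace} is a cyclic string of this kind with one marked bead. Rivera and Saneblidze used necklaces to index the cells of two complexes $|\hO X|$ and $|\hL X|$, and showed that the sequence $|\hO X|\to|\hL X|\to Y$ is equivalent to the free loop fibration \cite[Theorem 2]{RS2}. Our purpose is to give a simpler proof of this theorem.

The proof in \cite{RS2} parametrizes a family of paths by each cube, following Adams \cite{Adams}, and a family of loops by each freehedron. It then applies the Dold--Thom criterion \cite{DT} and the theorem on based loops from \cite{RS1}. The same route is sketched in \cite[\S 2]{RT} for simplicial sets whose edges are invertible up to homotopy. Assembling the families into a map is delicate, because concatenation of paths respects the cancellation of inverse edges and the omission of degenerate beads only up to homotopy. A chain level version is obtained in \cite{Rivera} from the theorem of Goodwillie and Burghelea--Fiedorowicz \cite{Goodwillie, BF}. We use none of these loop space theorems, and the only paths we write down are straight segments.

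In section 2 we describe the freehedron by one condition on the coordinates of a product of two cubes. In section 3 this lets us map $|\hL X|$ to a space $\Pi$ of necklaces with two free ends. The endpoint maps $p_0,p_1:\Pi\to Y$ are homotopic, because $\Pi$ is equivalent to the barycentric subdivision of $X$, where a linear homotopy is available. Any homotopy between them turns closed necklaces into loops, and the resulting map is an equivalence. Section 4 contains two complements that the proof does not use.

Several ingredients are borrowed. Our weights are the Boardman--Vogt coordinates \cite{BV} on the cubes of the rigidification functor \cite{DS}. Propositions \ref{fiber} and \ref{contract}, and their use in recognizing $\Omega Y$, correspond to \cite[Proposition 2]{RS1}; we prove them here by a gluing argument and a collapse. Freehedra are due to Saneblidze \cite{San}, and their two projections to cubes are noted in \cite[Proposition 4.1]{Pol}. The map to $\Pi$ is a geometric counterpart of the description of coHochschild homology as a derived cotensor product \cite{Doi}. What we add is the construction of the comparison maps from $\Pi$, and the coordinates on freehedra that make it possible.

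Products and quotients are formed in compactly generated spaces. Words and paths are composed from left to right.

\section{Weights and freehedra}

A \textit{weight} on $[n]=\{0,\dots,n\}$ is a point $u=(u_0,\dots,u_n)$ of $[0,1]^{n+1}$. A monotone map $f:[m]\to[n]$ acts on weights by
\[
(f_*u)_k=\max\{u_i\mid f(i)=k\},\qquad \max\emptyset=0.
\]
On $|\Delta^m|$ it acts as usual, by adding barycentric coordinates. Put
\[
D_n=\{u\mid \max_i u_i=1\},\quad P_n=\{u\mid u_n=1\},\quad P'_n=\{u\mid u_0=1\},\quad Q_n=P_n\cap P_n'.
\]
Thus $P_n$ and $P'_n$ are $n$-cubes, $Q_n$ is an $(n-1)$-cube for $n\geq1$, and radial projection identifies $D_n$ with an $n$-simplex. A subscript $\leq i$ or $\geq i$ will mean that simplices and weights are restricted to the vertices $0,\dots,i$ or $i,\dots,n$.

Define $\alpha,\beta:D_n\to|\Delta^n|$ by
\[
\alpha(u)_i=\max_{k\leq i}u_k-\max_{k<i}u_k,\qquad
\beta(u)_i=\max_{k\geq i}u_k-\max_{k>i}u_k .
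\]
These are the first and last vertex maps of the barycentric subdivision \cite{Kan}. The partial sums of $\alpha(u)$ are the running maxima of $u$, and likewise for $\beta(u)$ from the right. Hence
\begin{equation}\label{natural}
\alpha f_*=f_*\alpha,\quad \beta f_*=f_*\beta,\qquad
\alpha(u)=\alpha(u_{\leq i}),\quad \beta(u)=\beta(u_{\geq i})\ \text{ if } u_i=1,
\end{equation}
where points of a face are extended by zeros. Now set
\[
F_n=\{(u,v)\in P_n\times P'_n\mid u_iv_k=0\text{ for } i<k\},\qquad
\varphi(u,v)=\tfrac12\big(\alpha(u)+\beta(v)\big).
\]
The condition says that $v$ is supported in $\{0,\dots,i\}$ and $u$ in $\{i,\dots,n\}$ for some $i$. In other words, $F_n$ is the preimage under $\alpha\times\beta$ of the Alexander--Whitney diagonal with its factors exchanged. If $f$ preserves first and last vertices, then $f_*$ maps $F_m$ to $F_n$.

\begin{proposition}\label{balls}
\begin{itemize}
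\item[(i)] $F_n$ is an $n$-ball, and its boundary is the union of the facets
\[
\begin{array}{ll}
\{u_i=1\}\cong F_i\times Q_{n-i}, & 0\leq i<n,\\
\{v_i=1\}\cong Q_i\times F_{n-i}, & 0< i\leq n,\\
\{u_i=v_i=0\}\cong F_{n-1}, & 0<i<n.
\end{array}
\]
\item[(ii)] Each of the maps $\varphi|F_n$, $\alpha|P_n$, $\beta|P'_n$, $\beta|D_n$ restricts to a homotopy equivalence from the boundary of its domain to $\partial|\Delta^n|$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The coordinates $x_k=u_k-v_{k+1}$, $0\leq k<n$, identify $F_n$ with the union of the cubes $C_i=[-1,0]^i\times[0,1]^{n-i}$, $0\leq i\leq n$. The cube $C_{i+1}$ meets $C_0\cup\dots\cup C_i$ exactly in the facet $x_i=0$ that it shares with $C_i$. So the union is a piecewise linear ball, bounded by the unshared facets of the cubes. These make up the listed sets. If $u_i=1$, then $v$ vanishes after $i$, and the first identification is $(u,v)\mapsto((u,v)_{\leq i},u_{\geq i})$. The second is symmetric, and the third deletes the vertex $i$.

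(ii) By \eqref{natural} each map sends boundary to boundary. An interior point $y\in|\Delta^n|$ has exactly one preimage. Indeed, $\alpha(u)=y$ forces the running maxima of $u$ to increase strictly, so that $u_k=y_0+\dots+y_k$; the case of $\beta$ is symmetric. If $\varphi(u,v)=y$ with $(u,v)\in C_i$, the same reasoning applies to $u_{\geq i}$ and $v_{\leq i}$ and gives $x_k=2(y_0+\dots+y_k)-1$ for all $k$. Conversely, these formulas define preimages. By compactness each map is a homeomorphism over the interior of $|\Delta^n|$, so it has degree $\pm1$.
\end{proof}

The three kinds of facets in (i) are the faces $d^0_{i+1}$, $d^2_i$ and $d^1_{i+1}$ of \cite[\S 3.2]{RS2}. Iterating (i) gives the labels used there for all faces: delete the vertices where both weights vanish, cut at those where one weight is $1$, and mark the block between the last $1$ of $v$ and the first $1$ of $u$. The map $\varphi$ sends a face onto the simplex spanned by its marked block. So $F_n$ is the freehedron and $\varphi$ is its projection to the simplex. For example, the pentagon $F_2$ appears as an L-shaped union of three squares.

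\section{The closed necklical model and the free loop space}

\subsection{The spaces $|\hO X|$ and $|\hL X|$}
Write $\min\sigma$ and $\max\sigma$ for the first and last vertices of a simplex $\sigma$. For $\sigma\in X_n$ and $u\in Q_n$ take a letter $[\sigma,u]$ from $\min\sigma$ to $\max\sigma$. For an edge $e$ there is just one such letter, also written $e$, and if $e$ is non-degenerate we take a further letter $e^{op}$ in the opposite direction. The composable words from a vertex $a$ to a vertex $b$ form a disjoint union of cubes. Let $G(a,b)$ be its quotient by the following rules, applied anywhere in a word:
\begin{equation}\label{G}
\begin{array}{ll}
{[f^*\sigma,u]}=[\sigma,f_*u] & \text{if $f$ preserves first and last vertices},\\[1mm]
{[\sigma,u]}=[\sigma,u]_{\leq i}\,[\sigma,u]_{\geq i} & \text{if } u_i=1,
\end{array}
\end{equation}
and the letters of vertices, as well as $ee^{op}$ and $e^{op}e$, equal the empty word $1$. We refer to the two displayed rules as \textit{transport} and \textit{cut}. Concatenation makes $G$ a topological category in which all edges are invertible.

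Let $L$ be the space of symbols $(\sigma,u,v;g)$, with $\sigma\in X_n$, $(u,v)\in F_n$ and $g\in G(\max\sigma,\min\sigma)$, modulo the rules
\begin{equation}\label{L}
\begin{array}{ll}
(f^*\sigma,u,v;g)=(\sigma,f_*u,f_*v;g) & \text{if $f$ preserves first and last vertices},\\[1mm]
(\sigma,u,v;g)=\big((\sigma,u,v)_{\leq i};\,[\sigma,u]_{\geq i}\,g\big) & \text{if } u_i=1,\\[1mm]
(\sigma,u,v;g)=\big((\sigma,u,v)_{\geq i};\,g\,[\sigma,v]_{\leq i}\big) & \text{if } v_i=1.
\end{array}
\end{equation}

These are the spaces of \cite[\S\S 3.3--3.5]{RS1} and \cite[\S\S 3.3--3.5]{RS2}:
\[
|\hO X|=G(x_0,x_0),\qquad |\hL X|=L .
\]
Indeed, in the cube coordinates $t_i=1-u_i$ used there, transport gives the faces $d^1$ and the degeneracies, while the cuts give the faces $d^0$ and $d^2$. The remaining identifications in those papers move an end degeneracy to the adjacent bead or omit a collapsed bead. They equate cells that our rules already collapse to the same cell. For freehedra, \cite{RS2} specifies the structure maps only combinatorially, and we have fixed formulas for them; Corollary \ref{choices} shows that this choice is immaterial.

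The maps $\iota:|\hO X|\to|\hL X|$ and $\zeta:|\hL X|\to Y$ are
\[
\iota(g)=(x_0,1,1;g),\qquad \zeta(\sigma,u,v;g)=(\sigma,\varphi(u,v)).
\]

\subsection{Necklaces with free ends}
An angle bracket will indicate an end of a bead at which the weight need not be $1$. We define three more spaces of symbols, with $\sigma\in X_n$ throughout.

\begin{itemize}
\item For a vertex $b$, the space $E(b)$ consists of the symbols $\langle\sigma,u]\,g$ with $u\in P_n$ and $g\in G(\max\sigma,b)$. We impose transport along maps preserving last vertices, and the cut $\langle\sigma,u]=\langle\sigma,u]_{\leq i}\,[\sigma,u]_{\geq i}$ if $u_i=1$. The category $G$ acts on these spaces from the right.
\item The space $\Pi$ consists of the symbols $z\,[\sigma,v\rangle$ with $v\in P'_n$ and $z\in E(\min\sigma)$. We impose transport along maps preserving first vertices, and the cut $[\sigma,v\rangle=[\sigma,v]_{\leq i}\,[\sigma,v\rangle_{\geq i}$ if $v_i=1$.
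\item The space $D$ consists of the symbols $\langle\sigma,u\rangle$ with $u\in D_n$, modulo transport along all monotone maps. It is the barycentric subdivision of $X$.
\end{itemize}
By \eqref{natural} there are \textit{endpoint maps} $p_0,p_1:\Pi\to Y$ given by
\[
p_0\big(\langle\sigma,u]\,g\,[\tau,v\rangle\big)=(\sigma,\alpha(u)),\qquad
p_1\big(\langle\sigma,u]\,g\,[\tau,v\rangle\big)=(\tau,\beta(v)).
\]
The first formula also defines $p_0$ on $E(b)$. We let $q:D\to Y$ be the map $q\langle\sigma,u\rangle=(\sigma,\beta(u))$.

Each of our four spaces $T$ is thus a quotient of $\coprod_n\coprod_{\sigma\in X_n}K_n\times M_\sigma$ and has a map $p:T\to Y$, induced by one of the maps $K_n\to|\Delta^n|$ of Proposition \ref{balls}(ii):
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
T & K_n & M_\sigma & p\\ \hline
L & F_n & G(\max\sigma,\min\sigma) & \zeta\\
E(b) & P_n & G(\max\sigma,b) & p_0\\
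\Pi & P'_n & E(\min\sigma) & p_1\\
D & D_n & \text{a point} & q
\end{array}
\end{equation}

\subsection{Cells and homotopy fibers}
We first record the cell structures. Give a non-degenerate $n$-simplex $\sigma$, $n\geq1$, a name $\bar\sigma$ of dimension $n-1$, and give each $e^{op}$ dimension $0$. A composable string of these is a \textit{reduced word} if it contains no $\bar e\,e^{op}$ or $e^{op}\,\bar e$.

\begin{proposition}\label{cells}
The space $G(a,b)$ is a CW complex whose cells are the cubes of the reduced words from $a$ to $b$. Each $T$ in \eqref{table} is a CW complex with subcomplexes $T_0\subset T_1\subset\cdots$ whose union is $T$. Here $T_0=\coprod_{a\in X_0}M_a$, and $T_n$ is obtained from $T_{n-1}$ by attaching $K_n\times M_\sigma$ along $\partial K_n\times M_\sigma$ for each non-degenerate $\sigma\in X_n$.
\end{proposition}

\begin{proof}
Every simplex is uniquely of the form $f^*\sigma$ with $\sigma$ non-degenerate and $f$ surjective, so transport eliminates the symbols on degenerate simplices. The other rules for $f^*\sigma$ then follow from those for $\sigma$ and its faces, because $f\mapsto f_*$ is functorial and takes a cut at $i$ to a cut at $f(i)$. For non-degenerate $\sigma$ there remains one rule for each facet of its polytope, a deletion or a cut, which rewrites the points of that facet using simplices of lower dimension. Deletions and cuts commute with each other, so these rules agree where facets meet. They therefore define an attaching map on the boundary. This gives the description of $T_n$.

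For $G$, the same argument shows that we start from the free groupoid on the non-degenerate edges and, for $n=2,3,\dots$, freely adjoin a cube $Q_n$ of morphisms along its boundary for each non-degenerate $n$-simplex. Filtering by the number of new letters in a word, we see that each step attaches one cube for every new reduced word. Finally, a facet of any cell is the polytope of a possibly degenerate or unreduced symbol of dimension one less, and the rules never raise dimension. So all attaching maps are cellular.
\end{proof}

We will use Mather's first cube theorem \cite{Mather}, \cite[Theorem 3.4.4.4]{Kerodon}. It concerns a commutative cube whose top and bottom faces are homotopy pushouts, and states that if the two vertical faces through the initial vertical edge are homotopy pullbacks, then so are the other two. Recall also that a square is a homotopy pullback if and only if it induces weak equivalences on the vertical homotopy fibers over one point of each path component of the lower left corner.

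\begin{proposition}\label{fiber}
For each row of \eqref{table} and each vertex $a$, the inclusion of $M_a$ in the homotopy fiber of $p:T\to Y$ over $a$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $Y_n$ be the $n$-skeleton of $Y$. We prove the statement for $T_n\to Y_n$ by induction on $n$. This suffices, since a compact subset of $T$ or $Y$ lies in a finite stage. The case $n=0$ is clear. For $n>0$ consider the cube given by the map of squares
\[
\begin{array}{ccc}
\coprod \partial K_n\times M_\sigma & \to & \coprod K_n\times M_\sigma\\
\downarrow & & \downarrow\\
T_{n-1} & \to & T_n
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{ccc}
\coprod \partial K_n & \to & \coprod K_n\\
\downarrow & & \downarrow\\
Y_{n-1} & \to & Y_n,
\end{array}
\]
with $\sigma$ running over the non-degenerate $n$-simplices. Both squares are homotopy pushouts, by Propositions \ref{cells} and \ref{balls}(ii). The face formed by the two product projections is a pullback of a fibration.

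Each component of $\partial K_n$ contains a vertex of the polytope $K_n$. At such a vertex the attaching map multiplies $M_\sigma$ by words in edges. Since edges are invertible, it is a homeomorphism onto some $M_a$. By induction, the face containing $\coprod\partial K_n\times M_\sigma\to T_{n-1}$ is thus also a homotopy pullback. The cube theorem now shows that $T_{n-1}\to Y_{n-1}$ and $T_n\to Y_n$ have the same homotopy fibers over the vertices.
\end{proof}

The next proof combines the usual contraction of the one-sided cobar construction with that of the Cayley tree of a free group.

\begin{proposition}\label{contract}
The space $E(b)$ is contractible.
\end{proposition}

\begin{proof}
The cells of $E(b)$ are the pairs $(\sigma;w)$ of a non-degenerate simplex and a reduced word from $\max\sigma$ to $b$. Apart from the point $(b;1)$, call a cell \textit{lower} if $\sigma$ is a vertex and \textit{upper} otherwise. If $(\sigma;w)$ is upper and $\bar\sigma w$ is reduced, match it with its facet $u_0=1$, which is the lower cell $(\min\sigma;\bar\sigma w)$. If $\bar\sigma w$ is not reduced, then $\sigma$ is an edge and $w$ begins with $\sigma^{op}$. In that case match it with its facet $u_0=0$, the lower cell $(\max\sigma;w)$. Looking at the first letter of its word, we see that each lower cell is matched exactly once.

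Order the matched pairs first by the dimension $m$ of the lower cell and then by the length of its word. We claim that the unmatched facets of an upper cell lie in the union of $(b;1)$ and the earlier pairs. This union contains the $(m-1)$-skeleton and all upper $m$-cells. It therefore contains every facet whose first bead has positive dimension, whether or not that facet is degenerate. The first bead is a vertex only on the facet $u_0=1$ and, if $\sigma$ is an edge, on the facet $u_0=0$. For an edge these two facets carry reduced words whose lengths differ by one, and we matched the longer. This proves the claim.

So adjoining the pairs of a given dimension and length is a simultaneous elementary expansion, which does not change the homotopy type. By induction and compactness, all stages and their union $E(b)$ are weakly contractible.
\end{proof}

\subsection{The comparison maps}

\begin{proposition}\label{ends}
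The maps $p_0,p_1:\Pi\to Y$ are homotopic.
\end{proposition}

\begin{proof}
Define $s:D\to\Pi$ by cutting at any vertex $i$ of weight $1$:
\[
s\langle\sigma,u\rangle=\langle\sigma,u]_{\leq i}\,[\sigma,u\rangle_{\geq i}.
\]
This respects transport, and the cut rules make it independent of $i$. It is continuous on each of the closed sets $\{u_i=1\}$, hence continuous. By \eqref{natural}, $p_0s$ and $p_1s$ send $\langle\sigma,u\rangle$ to $(\sigma,\alpha(u))$ and $(\sigma,\beta(u))$. So they are joined by a linear homotopy, and $p_1s=q$.

By Propositions \ref{fiber} and \ref{contract}, both $p_1$ and $q$ have weakly contractible homotopy fibers, so both are weak equivalences. Hence $s$ is a homotopy equivalence of CW complexes, and $p_0s\simeq p_1s$ implies $p_0\simeq p_1$.
\end{proof}

We can now prove \cite[Theorem 2]{RS2}.

\begin{theorem}\label{main}
For every connected simplicial set $X$, with $Y=|X|$, there are homotopy equivalences $\omega$ and $\Upsilon$ making the following diagram commute:
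\[
\begin{array}{ccc}
|\hO X| & \overset{\omega}{\longrightarrow} & \Omega Y\\
{\scriptstyle\iota}\downarrow\ & & \downarrow\\
|\hL X| & \overset{\Upsilon}{\longrightarrow} & \Lambda Y\\
{\scriptstyle\zeta}\downarrow\ & & \ \downarrow{\scriptstyle\varrho}\\
|X| & \overset{Id}{\longrightarrow} & Y.
\end{array}
\]
\end{theorem}

\begin{proof}
By Proposition \ref{ends} there is a map $H:\Pi\to Y^{[0,1]}$ such that $H(z)$ is a path from $p_0(z)$ to $p_1(z)$. Open up closed necklaces by the map
\[
j:L\to\Pi,\qquad j(\sigma,u,v;g)=\langle\sigma,u]\,g\,[\sigma,v\rangle .
\]
It respects the rules \eqref{L}: if $u_i=1$, then $v$ vanishes after $i$, so $[\sigma,v\rangle=[\sigma,v\rangle_{\leq i}$ by transport, and the case $v_i=1$ is symmetric.

For $z=(\sigma,u,v;g)$, the segment from $\alpha(u)$ to $\beta(v)$ in $\sigma$ joins $p_0j(z)$ to $p_1j(z)$ and has midpoint $\zeta(z)$. By \eqref{natural}, this path in $Y$ depends only on the point $z\in L$. Let $\Upsilon(z)$ be the loop that runs along the segment from $\zeta(z)$ to $p_0j(z)$, follows $H(j(z))$, and returns along the segment from $p_1j(z)$ to $\zeta(z)$. Then $\varrho\Upsilon=\zeta$, so $\Upsilon\iota$ defines a map $\omega:G(x_0,x_0)\to\Omega Y$, and the diagram commutes. On $G(x_0,x_0)$ the segments are constant. Hence $\omega$ is homotopic to the restriction of $H$ to $G(x_0,x_0)\subset E(x_0)\subset\Pi$.

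On $E(x_0)$ the map $p_1$ is constant. So $H$ restricts to a map over $Y$ from $E(x_0)$ to the space of paths ending at $x_0$. Both spaces are contractible, so this map induces a weak equivalence of homotopy fibers. By Proposition \ref{fiber} for $E(x_0)$, it follows that $\omega$ is a weak equivalence. By Proposition \ref{fiber} for $L$, the map that $\Upsilon$ induces on homotopy fibers over $x_0$ is $\omega$. As $Y$ is connected, $\Upsilon$ is a weak equivalence too.

Finally, the based and free loop spaces of a CW complex have the homotopy type of CW complexes \cite{Milnor}. So $\omega$ and $\Upsilon$ are homotopy equivalences by Whitehead's theorem.
\end{proof}

\section{Products and change of coordinates}

\begin{corollary}
In Theorem \ref{main}, $\omega$ can be chosen to preserve products up to homotopy.
\end{corollary}

\begin{proof}
Since $s$ is a homotopy equivalence, we may choose $H$ so that $Hs$ is homotopic, relative to the ends, to the linear homotopy. Then the loop $H(1)$ at $x_0$ is null-homotopic. A contraction of $E(x_0)$ gives paths $c(g)$ from $g\in G(x_0,x_0)$ to $1$. Applying $H$ along $c(g)$ shows that $\omega$ is homotopic to $g\mapsto p_0c(g)$. By contractibility, the families of paths $c(gg')$ and $(c(g)g')*c(g')$ are homotopic relative to their ends. Now apply $p_0$, which is invariant under right multiplication.
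\end{proof}

\begin{corollary}\label{choices}
Theorem \ref{main} holds for any choice of face inclusions, collapse maps and projections of freehedra that realizes the combinatorics of \cite[\S 3.2]{RS2} and satisfies the face and degeneracy identities.
\end{corollary}

\begin{proof}
Mark the objects built from the other choice with a tilde. By induction there are homeomorphisms $h_n:\widetilde F_n\to F_n$ commuting with the face inclusions: $h_n$ is determined on the boundary and is extended by coning. The maps $\widetilde\varphi$ and $\varphi h_n$ send each face into the same face of $|\Delta^n|$, and the linear homotopy between them is compatible with the face inclusions. In particular $\widetilde\varphi$ has degree $\pm1$, and the proofs of Propositions \ref{cells} and \ref{fiber} apply to $\widetilde L$.

Let $X^\flat$ be obtained from $X$ by forgetting its degeneracies and adjoining new ones freely. Then $|X^\flat|$ is the fat realization of $X$, and $|X^\flat|\to|X|$ is a homotopy equivalence \cite[Appendix A]{Segal}. By Propositions \ref{fiber} and \ref{contract}, it induces an equivalence on $G(x_0,x_0)$. By Proposition \ref{fiber} it then induces equivalences on $L$ and $\widetilde L$. Faces of non-degenerate simplices of $X^\flat$ are non-degenerate, so the collapse maps do not enter its attaching maps, and the $h_n$ give the homeomorphism in the chain
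\[
\widetilde L(X)\overset{\simeq}{\longleftarrow}\widetilde L(X^\flat)\cong L(X^\flat)\overset{\simeq}{\longrightarrow}L(X)\overset{\Upsilon}{\longrightarrow}\Lambda Y .
\]
This yields an equivalence $\widetilde L(X)\to\Lambda Y$ over $Y$ up to homotopy. Since $\varrho$ is a fibration, it can be deformed to a map strictly over $Y$. Its restriction to $G(x_0,x_0)$ is an equivalence by Proposition \ref{fiber}.
\end{proof}

\end{document}
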